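\documentclass[aps,pra,amsmath,amssymb]{revtex4-1}
\usepackage{braket}
\newcommand{\vac}{\mathrm{vac}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Driven dissipative stabilization of $N$-polariton Laughlin states with coherent drives and collisional loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present protocols which hold an $N$-polariton Laughlin state in a twisted cavity with fidelity arbitrarily close to one, for every $N$. They use only coherent single-photon drives, contact interactions of strength $U$, and the accompanying two-body loss $\gamma_2$. One additional cavity mode flags the states that need repair. With continuous-wave lasers, and from any initial state, the infidelity at all late times is $O(\gamma_2^2/U^2+\gamma_1/\gamma_2)$, where $\gamma_1$ is the single-photon loss rate. For two polaritons, where the best fidelity reported with these resources was 83.9\%, four modes and seven tones suffice. Tuning $\gamma_2$ gives an infidelity of order $(\gamma_1/U)^{2/3}$, and we prove that no linear drive can improve this exponent. With a spatially uniform flag mode and repeated pulses, the costs are polynomial in $N$ and in the inverse many-body gap.
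\end{abstract}

\maketitle

\section{Introduction}

Laughlin states \cite{Laughlin} of light offer a setting in which anyons could be made and moved one at a time. Twisted cavities provide Landau levels for photons \cite{Schine}, Rydberg polaritons provide interactions, and two-photon Laughlin correlations have been observed \cite{Clark}. Photons leak, however, so the state must be continually restored. Here we show that ordinary lasers and inelastic collisions can do this for any number of polaritons, and we determine how the smallest attainable error scales with the cavity loss.

The idea of using these two resources is due to Colladay and Mueller \cite{CM}. They drive three modes into a four-polariton resonance, which sheds a pair and leaves the two-polariton Laughlin state. Optimizing numerically, with at most four polaritons and no single-photon loss, they reach a steady-state fidelity of 83.9\%. They identify the dense many-body spectrum as the main obstacle to larger states.

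Other stabilization proposals use parametric drives, incoherent pumps or engineered reservoirs \cite{Kapit,UC,USC,LBB}. Even an ideal pump is hindered when a lost photon splits into two quasiholes \cite{Kurilovich}. Recent work finds numerically that lossy auxiliary resonators give a two-particle lattice fidelity above 85\% \cite{Steinfadt}, and that occupation-dependent pumps make a Laughlin-like state of a truncated interaction exactly dark \cite{Liu}. Coherent growth protocols \cite{Dutta,Tabarelli} prepare the state but do not maintain it.

Our approach adds one mode, whose frequency is shifted by the other polaritons. Lasers excite this flag unless the cavity holds the Laughlin state. Collisions with the flag then empty the cavity, the state is rebuilt while the flag is occupied, and a last collision removes two flag photons. Number-selective driving through a cross-Kerr shift is borrowed from circuit QED \cite{Holland,Heeres,Gertler}, and the order in which we add photons in the pulsed protocol is that of Ref.~\cite{Dutta}.

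Let $\epsilon(t)$ be the probability that the cavity is not in the Laughlin state. Within the model of Ref.~\cite{CM}, and with no cutoff on photon number, we construct for every $N\ge2$ a continuous-wave drive for which
\begin{equation}\label{main}
\epsilon(t)\le C\left[\frac{\gamma_2^2}{U^2}+\frac{\gamma_1}{\gamma_2}+e^{-\gamma_2t/C}\right]
\end{equation}
for all times and initial states. The constant $C$ depends on $N$ and the choice of modes, but not on $U,\gamma_1,\gamma_2$. The choice $\gamma_2=(\gamma_1U^2)^{1/3}$ gives a late-time error $O((\gamma_1/U)^{2/3})$. Power laws from this kind of trade-off are known for particular stabilizer circuits \cite{Ma}. We show that the exponent $2/3$ is the best possible for all linear drives. To our knowledge neither statement was previously known.

In section~\ref{model} we set up the model, and in section~\ref{tech} we reduce Eq.~(\ref{main}) to an algebraic criterion. Section~\ref{valid} checks the criterion for two polaritons, and section~\ref{cw} does so for all $N$. Section~\ref{scale} gives a protocol with polynomial costs, and section~\ref{limit} states the lower bound. Section~\ref{meas} describes how to certify the state.

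\section{Modeling}\label{model}

We use the model of Ref.~\cite{CM}. The operator $a_m$ removes a polariton from the lowest Landau level mode $\phi_m\propto z^me^{-|z|^2/d^2}$, and finitely many modes are retained. With $\pi d^2=1$, the contact interaction is
\begin{equation}
V=\sum_SJ_S^\dagger J_S,\qquad J_S=\sum_{m+m'=S}2^{-S/2}\binom Sm^{1/2}a_ma_{m'} .
\end{equation}
The bare frequencies are linear in $m$ and disappear in a rotating frame. The density matrix obeys
\begin{equation}\label{me}
\dot\rho=-i[UV+H_d,\rho]+\gamma_2\sum_S\mathcal D[J_S]\rho+\gamma_1\sum_m\mathcal D[a_m]\rho ,
\end{equation}
where $\mathcal D[X]\rho=X\rho X^\dagger-\frac12\{X^\dagger X,\rho\}$. The drive is linear, $H_d=\sum_m\lambda_m(t)a_m^\dagger+{\rm h.c.}$ We write $\hat n$ for the total photon number. Initial states are taken to have finite moments of $\hat n$, a property which Eq.~(\ref{me}) preserves.

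We retain the Laughlin modes $m=3,6,\dots,6N-3$ and a flag $b=a_\mu$, with $\mu$ not divisible by 3. The three kinds of pairs have different total angular momentum modulo 3. The jump operators are therefore the $J_S$ of the Laughlin modes, $\sqrt{x_m}\,ba_m$, and $\sqrt y\,b^2$, and
\begin{gather}
V=V_a+kW+yk(k-1),\qquad k=b^\dagger b,\qquad W=\sum_mx_ma_m^\dagger a_m,\label{V}\\
x_m=\frac4{2^{m+\mu}}\binom{m+\mu}m,\qquad y=\frac1{4^\mu}\binom{2\mu}\mu .
\end{gather}
Here $V_a$ is the interaction within the Laughlin modes, whose photon number we call $n$.

Let $\mathcal Z=\ker V_a$, with projector $P$. Each $a_m$ maps $\mathcal Z$ into itself. In the variable $w=z^3$, a zero mode is a symmetric polynomial which vanishes at $w_i=w_j$, so it is a multiple of
\begin{equation}\label{psi}
\Psi_n=\prod_iw_i\prod_{i<j}(w_i-w_j)^2 .
\end{equation}
The available degrees require $n\le N$, and $\Psi_N$ is the only zero mode with $n=N$. Our target $\ket L$ is the normalized $\Psi_N$ with the flag empty, and $\epsilon=1-\bra L\rho\ket L$. For $N=2$ it is $\ket L\propto\ket{66}-\sqrt{2.1}\ket{39}$, the state of Refs.~\cite{Clark,CM}. The kernel of $V$ consists of $\mathcal Z$ with the flag empty, together with $\ket b=b^\dagger\ket\vac$.

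Let $v_j$ be the lowest eigenvalue of $V$ on $j$ photons. The standard identity $\sum_ma_m^\dagger Va_m=(\hat n-2)V$, summed over all modes (see, e.g., Ref.~\cite{ST}), gives $(j-2)v_j\ge jv_{j-1}$. Hence
\begin{equation}\label{growth}
v_j\ge v_{N+1}\frac{j(j-1)}{N(N+1)}>0\qquad(j>N).
\end{equation}
The same holds for $V_a$, so $V_a$ has a smallest nonzero eigenvalue $\Delta>0$.

\section{Analytical Techniques}\label{tech}

We need the target to leak slowly, and every state to have a chance of returning to it. Divide time into intervals of length $T$. Suppose that on each interval, for every state,
\begin{align}
\sqrt{\epsilon(t')}&\le\sqrt{\epsilon(t)}+\eta\quad\text{for }t\le t',\label{leak}\\
\epsilon&\le1-p\quad\text{at the end of the interval.}\label{return}
\end{align}
Let $P_L=\ket L\!\bra L$, and let $Y$ be the Heisenberg evolution of $1-P_L$ over the interval. Then $0\le Y\le1-p$ and $\bra LY\ket L\le\eta^2$. Insert $1=P_L+(1-P_L)$ into $Y^{1/2}\rho^{1/2}$ and take Hilbert--Schmidt norms. This shows that one interval takes $\sqrt\epsilon$ to at most $\eta+\sqrt{1-p}\sqrt\epsilon$. Iterating, and using Eq.~(\ref{leak}) on the last partial interval,
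\begin{equation}\label{combine}
\sqrt{\epsilon(t)}\le e^{-p\lfloor t/T\rfloor/2}+3\eta/p .
\end{equation}

To estimate $\eta$ we compare $\rho$ with a normalized trial state $\psi(t)$. Define
\[
\Gamma=\gamma_2V+\gamma_1\hat n,\qquad r=\|\dot\psi+i(UV+H_d)\psi\|,\qquad \epsilon_\psi=1-\bra\psi\rho\ket\psi .
\]
Dropping the nonnegative jump terms in Eq.~(\ref{me}) gives $\dot\epsilon_\psi\le-2\,{\rm Re}\bra\xi\rho\ket\psi$, where $\xi=\dot\psi+i(UV+H_d)\psi-\Gamma\psi/2$. The component of $\xi$ along $\psi$ has real part $-\langle\Gamma\rangle_\psi/2$. The remainder has norm at most $r+\|\Gamma\psi\|/2$. Thus $\dot\epsilon_\psi\le\langle\Gamma\rangle_\psi+(2r+\|\Gamma\psi\|)\sqrt{\epsilon_\psi}$, and
\begin{equation}\label{track}
\sqrt{\epsilon_\psi(t')}\le\Big(\epsilon_\psi(t)+\int_t^{t'}\langle\Gamma\rangle_\psi\Big)^{1/2}+\int_t^{t'}\Big(r+\tfrac12\|\Gamma\psi\|\Big).
\end{equation}
An abrupt change of $\psi$ adds at most the norm of the change to the right side. Similarly, since the evolution contracts the trace norm,
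\begin{equation}\label{track1}
\big\|\rho-\ket\psi\!\bra\psi\big\|_1\ \text{ grows at a rate of at most }\ 2r+2\|\Gamma\psi\| .
\end{equation}

Our drives are sums of tones. A tone of frequency $\omega$ on a mode $c$ is $\lambda c^\dagger e^{-iU\omega t}+{\rm h.c.}$ Let $X_\omega$ denote the part of an operator $X$ which raises $V$ by $\omega$. In the interaction picture of $UV$ the drive is
\[
H_I=\lambda h+\sum_{\zeta\ne0}h^{(\zeta)}e^{iU\zeta t},\qquad h=\sum_{\rm tones}(c^\dagger)_\omega+{\rm h.c.}
\]
If $i\dot u=\lambda hu$, we take the dressed trial state
\begin{equation}\label{dress}
\psi\propto(1-S)u,\qquad S=\sum_{\zeta\ne0}\frac{h^{(\zeta)}e^{iU\zeta t}}{U\zeta},\qquad r\le\|(\lambda Sh-H_IS)u\| .
\end{equation}
The bound on $r$ follows from $\dot S=i(H_I-\lambda h)$. Normalizing does not increase $r$, because $S$ is anti-Hermitian.

For continuous-wave driving we use finitely many tones, all with $\lambda=\gamma_2$. Set $K=h-iV/2$. Let $\mathcal R$ be the smallest linear space which contains $\ket L$ and is invariant under $K^\dagger$ and every $(J_S^\dagger)_\omega$.

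\emph{Criterion. If $h\ket L=0$ and $\mathcal R$ contains $\ker V$, then Eq.~(\ref{main}) holds.}

This adapts the usual invariant-subspace test for dark states \cite{Kraus}. To prove it, take $T=2/\gamma_2$. We may assume that $\gamma_2/U$ and $\gamma_1/\gamma_2$ are small, since otherwise Eq.~(\ref{main}) is trivial for large $C$. With $u=\ket L$, only finitely many nonzero detunings enter Eq.~(\ref{dress}). Hence $\|Su\|$, $\|V\psi\|$ and $r/\gamma_2$ are $O(\gamma_2/U)$, and $\langle V\rangle_\psi=O(\gamma_2^2/U^2)$. Equation~(\ref{track}) then gives Eq.~(\ref{leak}) with
\[
\eta=C\big(\gamma_2/U+\sqrt{\gamma_1/\gamma_2}\big).
\]
It remains to show that Eq.~(\ref{return}) holds with a fixed $p>0$ once $\eta$ is small.

Suppose not. There is then a sequence of parameters, intervals and initial states for which $\eta\to0$ and the final fidelity tends to zero. By Eq.~(\ref{leak}), the fidelity tends to zero throughout the interval. Measure time in units of $1/\gamma_2$. Equation~(\ref{growth}) gives
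\[
\frac{d\langle\hat n\rangle}{dt}\le C\langle\hat n\rangle^{1/2}-2\langle V\rangle\le C'-\frac{\langle\hat n\rangle^2}{C'} .
\]
On the second half of the interval, $\langle\hat n\rangle$ is therefore bounded independently of the initial state.

In the interaction picture, each matrix element of $\rho$ has a derivative bounded independently of $U$. Along a subsequence every matrix element thus converges uniformly on this half interval. The limit $\bar\rho(t)$ is positive, and it has unit trace by the bound on $\langle\hat n\rangle$. The oscillating terms integrate to zero. Between states with finitely many photons we obtain
\begin{equation}\label{sec}
\dot{\bar\rho}=-iK\bar\rho+i\bar\rho K^\dagger+\sum_{S,\omega}[(J_S^\dagger)_\omega]^\dagger\,\bar\rho\,(J_S^\dagger)_\omega .
\end{equation}

Suppose $\bar\rho(t)\xi=0$ for all $t$. The expectation value of Eq.~(\ref{sec}) in $\xi$ shows that $\bar\rho(J_S^\dagger)_\omega\xi=0$. Applying Eq.~(\ref{sec}) to $\xi$ then shows that $\bar\rho K^\dagger\xi=0$. Since $\bar\rho\ket L=0$, the limit annihilates all of $\mathcal R$. Now $\ker V=\bigcap_S\ker J_S$, so the $j$-photon space is spanned by vectors of $\ker V$ and by the $J_S^\dagger$ acting on $j-2$ photons. By induction $\mathcal R$ contains every such space. Hence $\bar\rho=0$, a contradiction. Equation~(\ref{combine}) now yields Eq.~(\ref{main}).

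\section{Validation}\label{valid}

We first treat $N=2$, where everything can be written out. As a check of conventions, the block of $V_a$ on $\ket{3339},\ket{3366}$ has diagonal entries $2.520$ and $3.701$ and off-diagonal entry $0.539$. Its upper eigenvalue is $3.910=1.245\pi$. For $d=1$ this is the energy $1.245U$ of the resonance used in Ref.~\cite{CM}.

We choose the flag $\mu=5$, so that
\[
x_3=0.8750,\qquad x_6=0.9023,\qquad x_9=0.4888,\qquad y=0.2461 .
\]
In the bases $(\ket{39},\ket{66})$ and $(\ket{369},\ket{666})$, the operator $V_a+kW$ is
\begin{equation}
\begin{pmatrix}0.2148+1.3638k&0.3113\\0.3113&0.4512+1.8047k\end{pmatrix},\qquad
\begin{pmatrix}1.4821+2.2661k&0.5393\\0.5393&1.3535+2.7070k\end{pmatrix}.
\end{equation}
The first matrix has eigenvalues $(1.457,2.377)$, $(2.862,4.141)$ and $(4.246,5.925)$ for $k=1,2,3$. The second has $(0.875,1.961)$ for $k=0$ and $(5.733,7.049)$ for $k=2$. We also need the energies $V_a=0.656$ of $\ket{36}$ and $V_a=0.611$ of $\ket{69}$.

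Let $\chi$ be the two-polariton eigenvector with $k=2$ and eigenvalue $E=2.862$. Its two components have opposite signs, so $\braket{\chi|L}\ne0$. We apply seven tones,
\begin{equation}
\text{on }b:\quad0,\ 2y,\ x_3,\ x_6,\ x_9;\qquad\quad\text{on }a_6:\quad2x_6=1.805,\quad E-2x_6=1.057 .
\end{equation}
They are resonant with the transitions
\begin{equation}\label{chain}
\ket\vac\leftrightarrow\ket b\leftrightarrow\ket{bb}\leftrightarrow\ket{6,bb}\leftrightarrow\ket{\chi,bb},\qquad\ket m\leftrightarrow\ket{m,b}.
\end{equation}
Table~\ref{tab} lists every other transition out of $\ket L$, the five chain states, and the states $\ket{m,b}$. The flag entries all exceed the highest flag tone, $0.902$. The $a_6$ entries all miss both $a_6$ tones by more than $0.15$.

\begin{table}[h]
\caption{Unwanted transitions. Each entry is the value of $V$ in the state with more photons minus its value in the state with fewer.}\label{tab}
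\begin{tabular}{lll}
\hline
State & Through $b$ & Through $a_6$\\
\hline
$\ket L$ & 1.457, 2.377 & 0, 0.875, 1.961\\
$\ket\vac$ & none & 0\\
$\ket b$ & none & 0.902\\
$\ket{bb}$ & 0.984 & none\\
$\ket{6,bb}$ & 1.395, 1.887 & 2.337\\
$\ket{\chi,bb}$ & 0.976, 1.896, 2.369, 4.048\quad & 2.872, 4.187\\
$\ket{3,b}$ & 1.367 & 1.559\\
$\ket{6,b}$ & 1.395 & 0.555, 0.902, 1.475\\
$\ket{9,b}$ & 0.981 & 1.513\\
\hline
\end{tabular}
\end{table}

It follows that $h\ket L=0$. One frequency component of $b^{\dagger2}\ket L$ is a nonzero multiple of $\ket{\chi,bb}$, so this state is in $\mathcal R$. The chain in Eq.~(\ref{chain}) is invariant under $K^\dagger$, which is tridiagonal on it with nonzero couplings. The whole chain is therefore in $\mathcal R$, including $\ket\vac$ and $\ket b$. So is $\ket{m,b}=b^\dagger a_m^\dagger\ket\vac$. Finally, $K^\dagger\ket{m,b}=\ket m+(ix_m/2)\ket{m,b}$ puts $\ket m$ in $\mathcal R$.

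These states span $\ker V$, so Eq.~(\ref{main}) holds. In particular, for $\gamma_1=0$, the case studied in Ref.~\cite{CM}, the fidelity tends to 100\% as $\gamma_2/U\to0$.

\section{Driven-Dissipative Preparation of the $N$-polariton Laughlin State}\label{cw}

For general $N$ we cannot list the spectrum. We instead separate its scales by taking $\mu$ large. Then $y\simeq(\pi\mu)^{-1/2}$, while the $x_m$ are exponentially small, so
\[
\max_mx_m\ll y\ll\Delta .
\]
For $k\le2$, the eigenvalues of $V_a+kW$ fall into two groups. The low ones are at most $2N\max_mx_m$, and the others are at least $\Delta$. The projector $P_k$ on the low group tends to $P$ as $\mu\to\infty$, and $P_0=P$.

Accidental resonances can be excluded. For $i=1,2,3$, let $e_i$ be an eigenvalue of $V_a+k_iW$ on $n_i\le N$ photons, with $k_i\in\{1,2\}$, and let $\sigma_i\in\{0,\pm1\}$. Appendix~\ref{generic} shows that for all large $\mu$,
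\begin{equation}\label{gen}
\sum_i\sigma_ik_in_i\ne0\quad\Longrightarrow\quad\sum_i\sigma_ie_i\ne0 .
\end{equation}

Choose a superposition $a_f$ of the Laughlin modes with $\bra L(a_f^\dagger)^N\ket\vac\ne0$. This is possible because the overlap is a nonzero polynomial in the coefficients of $a_f^\dagger$. We apply one tone at each distinct frequency in the following lists.
\begin{enumerate}
\item On $b$: the low eigenvalues of $V_a+W$ with $n<N$. These include zero.
\item On $b$: the frequency $2y$.
\item On $a_f$: the differences $e'-e$, where $e'$ and $e$ are low eigenvalues of $V_a+2W$ with $n+1$ and $n$ photons, and $n<N$.
\end{enumerate}
By Eq.~(\ref{gen}), no tone in the first list is an eigenvalue of $V_a+W$ with $n=N$. Likewise no tone in the third list equals zero or any $x_m$. Writing $\ket{\varphi;k}$ for a state with $k$ flag photons, we conclude that
\begin{equation}\label{hact}
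h\ket L=0,\qquad h\ket b=\ket\vac+\sqrt2\ket{bb},\qquad h\ket{\varphi;0}=\ket{P_1\varphi;1}
\end{equation}
for $\varphi\in\mathcal Z$ with $n<N$. On low states with $k=2$, the part of $h$ which raises $n$ is $P_2a_f^\dagger$.

We must show that $\mathcal R\supset\ker V$. Let $\Pi$ project on the low states with $k\le2$. Their energies lie in $[0,\frac52y]$, and all other eigenvalues of $V$ are at least $6y$. No tone bridges this gap, so $K$ commutes with $\Pi$. For the same reason, $\Pi J_S^\dagger\Pi=\sum_{|\omega|\le5y/2}(J_S^\dagger)_\omega\Pi$. The space $\mathcal R\cap{\rm ran}\,\Pi$ is thus invariant under $K^\dagger$ and $\Pi J_S^\dagger$.

Let $\mathcal N$ be its orthogonal complement in the finite-dimensional space ${\rm ran}\,\Pi$. Then $\mathcal N$ is orthogonal to $\ket L$ and invariant under $K$ and $\Pi J_S$. Since $\ker V\subset{\rm ran}\,\Pi$, it suffices to show that $\mathcal N=0$. We assume otherwise and follow the physical cycle.

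\emph{Collisions lead to a dark state.} The operators $\Pi J_S$ lower the photon number, so some nonzero vector of $\mathcal N$ is annihilated by all of them. Write it as $\sum_{k\le2}\ket{\varphi_k;k}$. The jump $b^2$ gives $P\varphi_2=0$, and hence $\varphi_2=0$, because $P_2$ is close to $P$. The jumps $ba_m$ give $Pa_m\varphi_1=0$ for all $m$. However, for unit $n$-photon vectors in ${\rm ran}\,P_1$,
\begin{equation}\label{inj}
\sum_m\|Pa_m\varphi\|^2\to n\qquad(\mu\to\infty)
\end{equation}
uniformly. So $\varphi_1$ is a multiple of the vacuum. Our vector is $\ket{\varphi_0;0}+\alpha\ket b$, where $\varphi_0\in\mathcal Z$ has no component with $n=N$.

\emph{The flag empties the cavity.} Suppose the largest photon number in $\varphi_0$ is $n\ge1$. By Eq.~(\ref{hact}), applying $\Pi ba_mK$ gives $\ket{Pa_mP_1\varphi_0;0}\in\mathcal N$. By Eq.~(\ref{inj}), for some $m$ this is a nonzero zero mode with largest photon number $n-1$. Repeating the step, we reach the vacuum. If instead $\varphi_0$ is a multiple of the vacuum, then either $\alpha=0$ or $b^2K$ maps our vector to a nonzero multiple of the vacuum. In every case $\ket\vac\in\mathcal N$.

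\emph{The vacuum is rebuilt into the target.} In $K^{N+2}\ket\vac$, the component with $N+2$ photons comes from adding a photon at every step. By Eq.~(\ref{hact}), the first two steps lead to $\sqrt2\ket{bb}$. Therefore
\begin{equation}
\bra Lb^2K^{N+2}\ket\vac=2\bra L(P_2a_f^\dagger)^N\ket\vac\ \to\ 2\bra L(Pa_f^\dagger)^N\ket\vac=2\bra L(a_f^\dagger)^N\ket\vac
\end{equation}
as $\mu\to\infty$. The last equality holds because $a_f$ preserves $\mathcal Z$. The limit is nonzero, which contradicts $\mathcal N\perp\ket L$.

The criterion therefore holds for every sufficiently large $\mu$ not divisible by 3. Fixing one such $\mu$ proves Eq.~(\ref{main}) for every $N$.

\section{Scaling with Polariton Number}\label{scale}

The previous construction may need exponentially many tones, and it gives no control over the growth of $C$ with $N$. Both problems disappear if we use pulses, and a flag whose intensity is uniform across the Laughlin modes. A flat-top mode of area $1/y$, far away in frequency and subject to the same contact interaction and loss, gives Eq.~(\ref{V}) with $x_m=4y$. Then
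\begin{equation}
V=V_a+4ykn+yk(k-1),
\end{equation}
and the flag transition $k\to k+1$ has frequency $(4n+2k)y$, however dense the spectrum of $V_a$ is. We assume $8y\le\Delta$ and set $\kappa=y\gamma_2$.

From here on $\ket{\Psi_n}$ is normalized. It is the unique $n$-photon zero mode of least angular momentum, $3n^2$, and its outermost mode is $6n-3$. Equation~(\ref{psi}) and angular momentum counting give
\begin{equation}
a_{6n+3}\ket{\Psi_{n+1}}=\sqrt{\nu_n}\ket{\Psi_n},\quad Pa_{6n+3}^\dagger\ket{\Psi_n}=\sqrt{\nu_n}\ket{\Psi_{n+1}},\quad a_{6n+3}\ket{\Psi_n}=Pa_{6n+3}^\dagger\ket{\Psi_{n+1}}=0 .
\end{equation}
Within $\mathcal Z$, driving this mode thus produces an exact two-level oscillation.

We need its matrix element not to be too small. We use Lagrange interpolation, a tool applied to Coulomb gases in Ref.~\cite{Ameur}. For $n+1$ distinct points, the quantities $\ell_i=w_i^n/\prod_{j\ne i}(w_i-w_j)$ sum to one. H\"older's inequality gives $\sum_i|\ell_i|^4\ge(n+1)^{-3}$. By Eq.~(\ref{psi}), $\ell_i^2\Psi_{n+1}$ is exactly the component of $\Psi_{n+1}$ in which particle $i$ occupies mode $6n+3$. Averaging over $|\Psi_{n+1}|^2$,
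\begin{equation}\label{nu}
\nu_n=\Big\langle\sum_i|\ell_i|^4\Big\rangle\ge(n+1)^{-3}.
\end{equation}

Let $A$ be a large absolute constant, and give every pulse the amplitude $\lambda=A\kappa N^{7/2}$. A $\pi$ pulse on a transition with matrix element $g$ lasts $\pi/(2\lambda g)$. The following cycle is repeated indefinitely, without measurement or feedback.
\begin{enumerate}
\item Wait $AN/\kappa$. Collisions bring the system into $\ker V$.
\item Apply a $\pi$ pulse on $b$ at frequency $2y$, and wait $\ln(AN)/\kappa$. This sends $\ket b\to\ket{bb}\to\ket\vac$.
\item For $n=N-1,\dots,1$, apply a $\pi$ pulse on $b$ at frequency $4ny$, and wait $\ln(AN)/(n\kappa)$. Every $n$-photon zero mode is flagged and then loses one polariton together with the flag photon.
\item Apply a $\pi$ pulse on $b$ at frequency zero, sending $\ket\vac\to\ket b$.
\item For $n=0,\dots,N-1$, apply a $\pi$ pulse on $a_{6n+3}$ at frequency $4y$. This sends $\ket{\Psi_n;1}\to\ket{\Psi_{n+1};1}$.
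\item Apply a $\pi$ pulse on $b$ at frequency $(4N+2)y$, giving $\ket{\Psi_N;2}$, and wait $1/\kappa$. With probability of order $1/N$ the two flag photons collide, leaving $\ket L$.
\end{enumerate}
No pulse is resonant with a transition out of $\ket L$, so the target stays in place throughout the cycle. All other dark states are emptied, so separated quasiholes never have to be refilled.

Appendix~\ref{pulses} proves Eqs.~(\ref{leak}) and (\ref{return}) for this cycle, with
\begin{equation}\label{pars}
T\le\frac{CN}\kappa,\qquad p=\frac1{CN},\qquad\eta=C\Big(N^7\frac{\gamma_2}U+N\sqrt{\frac{\gamma_1}\kappa}\Big),
\end{equation}
whenever $\eta$ is below an absolute constant. Equation~(\ref{combine}) then gives, for every initial state and every time,
\begin{equation}\label{poly}
\epsilon(t)\le C\left[N^{16}\frac{\gamma_2^2}{U^2}+N^4\frac{\gamma_1}{y\gamma_2}+e^{-y\gamma_2t/(CN^2)}\right].
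\end{equation}
In this section $C$ is an absolute constant. For larger $\eta$ the bound is trivial. Taking $\gamma_2=N^{-4}(\gamma_1U^2/y)^{1/3}$ and $y=\Delta/8$,
\begin{equation}
\limsup_{t\to\infty}\epsilon(t)\le CN^8\Big(\frac{\gamma_1}{U\Delta}\Big)^{2/3}.
\end{equation}

We used only the form of the zero modes, the orthogonality of the orbitals, and the definition of $\Delta$. The result therefore also holds for the consecutive modes $m=0,\dots,2N-2$, and on the sphere with flux $2N-2$.

The costs are polynomial in $N$ whenever $1/\Delta$ is. We do not prove such a gap bound. A size-independent gap was recently established for the fermionic pseudopotential on the sphere \cite{OpenAI,SK}. For bosons, Ref.~\cite{ST} reports proofs on the full plane and the cylinder, and a candidate proof by Shen on the sphere. The last of these would apply directly to our spherical model.

\section{Limit on Linear Drives}\label{limit}

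One might hope that stronger lasers, or better pulse shapes, would give an error proportional to $\gamma_1$. They cannot. Consider Eq.~(\ref{me}) on any finite set of modes, with any target $\ket L\in\ker V$ that has a definite photon number $N\ge1$. Let the $\lambda_m(t)$ be arbitrary piecewise continuous functions, with no bound on amplitude or bandwidth. If $\gamma_1\le U+\gamma_2$, then for every initial state
\begin{equation}\label{lower}
\limsup_{t\to\infty}\epsilon(t)\ge\frac1C\Big(\frac{\gamma_1}{U+\gamma_2}\Big)^{2/3},
\end{equation}
where $C$ depends only on $V$ and $\ket L$. Unlike the control limits of Ref.~\cite{KY}, this bound does not involve the strength of the drive.

The proof is in Appendix~\ref{converse}, and its idea is the following. A linear drive displaces the field. High fidelity limits the displacement to order $\sqrt\epsilon$, and hence limits the useful drive to order $(U+\gamma_2)\sqrt\epsilon$. This drive acts on an error population of order $\epsilon$. It can therefore repair errors only at a rate of order $(U+\gamma_2)\epsilon^{3/2}$, while they are created at rate $N\gamma_1$.

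For the cavities of sections~\ref{valid}--\ref{scale}, the upper and lower bounds match. At fixed $N$, the smallest error which can be maintained, over all linear drives and all $\gamma_2\le U$, is of order exactly $(\gamma_1/U)^{2/3}$.

\section{Measurements}\label{meas}

The absence of collisions does not distinguish the target from other dark states. Combined with photon counting, however, it certifies the state. Let $q_N$ be the probability of finding $N$ photons in the Laughlin modes and none in the flag. In this sector $V\ge\Delta(1-P_L)$, and in every other sector $V\ge0$. Thus
\begin{equation}
1-\epsilon\ge q_N-\frac{\langle V\rangle}\Delta .
\end{equation}
The rate of two-polariton loss events is $\gamma_2\langle V\rangle$, so both terms can be measured without tomography.

\section{Summary and Discussion}

We showed that coherent single-photon drives and collisional loss can hold an $N$-polariton Laughlin state with arbitrarily high fidelity. The protocols start from any state, repair photon loss, and keep the fidelity high at every instant. Their error scales as $(\gamma_1/U)^{2/3}$, which is optimal for linear drives.

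The improvement over Ref.~\cite{CM} costs one more mode and additional tones. We have not determined the best fidelity for three modes with three tones. The constant in Eq.~(\ref{main}) comes from a compactness argument and is not explicit, and for general $N$ the distant flag of section~\ref{cw} couples very weakly. Equation~(\ref{poly}) has explicit scaling, but needs a uniform flag, and its powers of $N$ are far from optimized. None of our bounds establishes a useful fidelity at the loss rates of present experiments. The seven-tone scheme of section~\ref{valid} is the natural one to optimize for that purpose.

Equation~(\ref{lower}) concerns the state of the whole cavity at the worst late times. It does not constrain time-averaged fidelities, or schemes with parametric drives, engineered reservoirs or highly occupied auxiliary modes. Any method that holds the cavity in the target with a better exponent must use a resource beyond linear driving.

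\appendix

\section{Absence of accidental resonances}\label{generic}

The sum $\sum_i\sigma_ie_i$ is an eigenvalue of $G=\sum_i\sigma_i(V_a+k_iW)^{(i)}$, acting on the tensor product of the $n_i$-photon spaces. Write $x_m=\theta q_m(\mu)$, with $\theta=2^{-\mu}$ and $q_m(\mu)=2^{2-m}\binom{\mu+m}m$. The polynomial $q_m$ has degree $m$.

Regard $\det G$ as a polynomial in the independent variables $\theta$ and $\mu$. The coefficient of $\theta^{\dim G}$ is the product, over all occupation patterns $n_m^{(i)}$, of
\[
\sum_m\Big(\sum_i\sigma_ik_in_m^{(i)}\Big)q_m(\mu).
\]
The inner sums add up to $\sum_i\sigma_ik_in_i\ne0$, so they are not all zero. Since the $q_m$ have distinct degrees, each factor is a nonzero polynomial. Hence $\det G$ is not the zero polynomial.

At $\theta=2^{-\mu}$ and large $\mu$, the lowest power of $\theta$ with a nonzero coefficient dominates, so $\det G\ne0$. There are finitely many choices of $\sigma_i,k_i,n_i$, which proves Eq.~(\ref{gen}).

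\section{Estimates for the pulsed protocol}\label{pulses}

There are $2N+2$ pulses. By Eq.~(\ref{nu}), their total duration $\tau$ satisfies
\begin{equation}\label{tau}
\lambda\tau\le CN^{5/2},\qquad N\kappa\tau\le C/A ,
\end{equation}
where $C$ is independent of $A$. The waits add up to $O(N/\kappa)$ at fixed $A$. Put $s=\lambda\sqrt N/(yU)=AN^4\gamma_2/U$, which we may take to be small.

\emph{Single pulses.} For each pulse, the intended states lie in a space $\mathcal S$ which is invariant under $h$:
\begin{itemize}
\item in step 2, the span of $\ker V$ and $\ket{bb}$;
\item in step 3, the zero modes with $k=0$, and the $n$-photon zero modes with $k=1$;
\item in steps 4--6, the span of $\ket L$ and the two states being exchanged.
\end{itemize}
Flag transitions have frequencies $(4n+2k)y$. Transitions of the Laughlin modes out of $\mathcal Z$ have frequency $4ky$ if they end in $\mathcal Z$, and at least $4ky+\Delta$ otherwise. Every unintended transition out of $\mathcal S$ is therefore detuned by at least $2y$.

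On $\mathcal S$ we have $\hat n\le N+2$ and $V\le(8N+2)y$. Moreover $V$ is constant in each $(n,k)$ sector of $\mathcal S$, and a creation or annihilation operator maps different sectors to orthogonal ones. For a unit vector $u\in\mathcal S$, Eq.~(\ref{dress}) then gives
\begin{equation}\label{est}
\|Su\|\le Cs,\qquad\|VSu\|\le CNys,\qquad r\le C\lambda\sqrt N\,s .
\end{equation}
The second bound uses $|v'/\zeta|\le CN$, where $v'$ is the final value of $V$ and $\zeta$ is the detuning.

\emph{Leakage.} Take $u=\ket L$ during the pulses and $\psi=\ket L$ during the waits. Switching the pulses on and off contributes $CNs$ to Eq.~(\ref{track}). Equations~(\ref{tau}) and (\ref{est}) give
\[
\int r\le CN^3s,\qquad\int\langle\Gamma\rangle_\psi\le Cs^2+CN\gamma_1T,\qquad\int\|\Gamma\psi\|\le Cs+CN\gamma_1T .
\]
For $N\gamma_1T\le1$ this is Eq.~(\ref{leak}) with $\eta=C(N^3s+\sqrt{N\gamma_1T})$, as stated in Eq.~(\ref{pars}).

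\emph{Return.} Consider step 1 with an arbitrary initial state. The nonzero eigenvalues of $V$ are at least $2y$. By Eq.~(\ref{growth}), those with $j$ photons are at least
\[
\bar v_j=2y\max\Big\{1,\frac{j(j-1)}{N(N+1)}\Big\}.
\]
Define $g(j)=\sum_{i=1}^j1/\bar v_i$, which is at most $(2N+1)/(2y)$. Let $Q$ project on the orthogonal complement of $\ker V$. Each collision from $j$ photons lowers $g$ by at least $1/\bar v_j$, and single-photon loss also lowers it. Hence $d\langle g(\hat n)\rangle/dt\le-\gamma_2\langle Q\rangle$.

The undriven evolution preserves $\ker V$, so $\langle Q\rangle$ cannot increase. It follows that $\langle Q\rangle\le(2N+1)/(2\kappa t)$. After step 1 the state is within trace distance $C/\sqrt A$ of a state supported on $\ker V$.

We now replace each pulse by its ideal action. By Eqs.~(\ref{track1}), (\ref{tau}) and (\ref{est}), and by convexity for mixed states, the total cost in trace distance is at most $C(N^3s+1/A+N\gamma_1T)$. This also covers neglecting single-photon loss during the waits of steps 2 and 3.

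In step 2, $\ket{bb}$ decays to the vacuum at rate $2\kappa$. In step 3, a flagged $n$-photon zero mode decays at rate $4n\kappa$ to unflagged zero modes with $n-1$ photons. Each wait leaves an undecayed weight of at most $(AN)^{-2}$. Discarding it costs $C/(AN)$ in trace distance, or $C/A$ in total.

The ideal state after step 3 is thus supported on $\ket\vac$ and $\ket L$. After the last pulse it is supported on $\ket{\Psi_N;2}$ and $\ket L$. Fix $A$ large and then take $\eta$ small. The actual state then has weight at least $1/2$ on these two vectors.

Both vectors are eigenstates of $V$ and $\hat n$. In the last wait, keep only the histories with no jump, or with a single $b^2$ jump. The state $\ket L$ survives with probability $e^{-N\gamma_1/\kappa}$. The state $\ket{\Psi_N;2}$ ends in $\ket L$ with probability at least
\[
\frac{2\kappa}{\Gamma_2}\big(1-e^{-\Gamma_2/\kappa}\big)e^{-N\gamma_1/\kappa},\qquad\Gamma_2=(8N+2)\kappa+(N+2)\gamma_1 .
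\]
Distinct histories add incoherently, so Eq.~(\ref{return}) holds with $p=1/(CN)$.

\section{Proof of the lower bound}\label{converse}

Let $\Omega=U+\gamma_2$, and suppose $\epsilon(t)\le\delta^2$ for all late times. We may assume that $\delta$ is small, since otherwise Eq.~(\ref{lower}) is trivial. Here $a_m$ runs over all modes. The constants in $O(\cdot)$ depend only on $V$ and $\ket L$. Polynomials in the mode operators always appear next to an operator supported on boundedly many photons, so the norms below are finite.

\emph{Removing the displacement.} Let $D(\beta)$ be the multimode displacement operator, and set $\sigma=D(\beta)^\dagger\rho D(\beta)$. We choose $\beta(t)$ so that
\begin{equation}\label{gauge}
\Tr\big([P_L,a_m]\sigma\big)=0\quad\text{for all }m .
\end{equation}
For $\rho=P_L$, the left side is
\[
-\sum_{m'}\big(\delta_{mm'}+2\bra La_{m'}^\dagger a_m\ket L\big)\beta_{m'}+O(|\beta|^2).
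\]
The matrix here is at least the identity. Since $\|\rho-P_L\|_1\le2\delta$, the implicit function theorem gives a continuous, piecewise differentiable solution $\beta=O(\delta)$. We still have $1-\bra L\sigma\ket L=O(\delta^2)$.

The state $\sigma$ obeys Eq.~(\ref{me}) with $a_m$ replaced by $a_m+\beta_m$ in $V$ and in the $J_S$, and with a new linear drive $\lambda'$. This drive absorbs $\dot\beta$ and the effect of the shift on single-photon loss.

Differentiate Eq.~(\ref{gauge}). The drive $\lambda'$ generates displacements, so it enters through the invertible matrix above, up to $O(\delta)$ corrections. The other terms vanish at $\sigma=P_L$ and $\beta=0$, because the undriven evolution of $P_L$ commutes with $\hat n$. They are therefore $O(\Omega\delta)$, and so is $\lambda'$. However strong the original drive was, the new Hamiltonian and jump operators are
\begin{equation}
H'=UV+O(\Omega\delta),\qquad J_S'=J_S+O(\delta).
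\end{equation}
The corrections are polynomials with coefficients of the stated size, and $J_S'$ never raises the photon number.

\emph{A quantity which can only fall slowly.} Let $\Theta$ project on $\hat n\le N+1$, and put $\bar\Theta=1-\Theta$. The largest eigenvalue of $\Theta\sigma\Theta$ is simple, with eigenvector $\psi=\ket L+O(\delta)$. Define
\[
R=\Theta-\ket\psi\!\bra\psi,\qquad\Lambda=\Tr R\sigma .
\]
This is the sum of the other eigenvalues of $\Theta\sigma\Theta$. First-order perturbation theory gives $\dot\Lambda=\Tr R\dot\sigma$.

Because $R\sigma\psi=0$, we can write
\begin{equation}\label{blocks}
\sigma=\sigma_R+(1-R)\sigma(1-R)+R\sigma\bar\Theta+\bar\Theta\sigma R,\qquad\sigma_R=R\sigma R .
\end{equation}
Both $R$ and $\bar\Theta$ have weight $O(\delta^2)$ in $\sigma$. By the Cauchy--Schwarz inequality, $\sigma_R$ and $R\sigma\bar\Theta$ have trace norm $O(\delta^2)$.

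The Hamiltonian contributes $2\,{\rm Im}\Tr(RH'\bar\Theta\sigma R)$ to $\dot\Lambda$. Since $V$ conserves photon number, $RH'\bar\Theta=O(\Omega\delta)$. This contribution is $O(\Omega\delta^3)$.

A jump operator $J'=J_S'$ contributes $\gamma_2$ times $\Tr(RJ'\sigma J'^\dagger)-{\rm Re}\Tr(RJ'^\dagger J'\sigma)$. Since $RJ'^\dagger J'\bar\Theta=O(\delta)$, the second trace equals $\Tr(J'\sigma_RJ'^\dagger)+O(\delta^3)$. In the first trace we insert Eq.~(\ref{blocks}) and treat its terms in turn.
\begin{itemize}
\item The term $\sigma_R$ gives $\Tr(J'\sigma_RJ'^\dagger)-\bra\psi J'\sigma_RJ'^\dagger\ket\psi$. The state $J_S^\dagger\ket L$ has $N+2$ photons, so $RJ'^\dagger\psi=O(\delta)$. The subtracted part is $O(\delta^4)$.
\item The term $(1-R)\sigma(1-R)$ gives a nonnegative contribution.
\item The cross terms contain $\bar\Theta J'^\dagger RJ'R$. At $\beta=0$ and $\psi=\ket L$ this operator vanishes, because $J_S^\dagger\Theta J_S$ conserves photon number and $P_LJ_S\Theta=0$. It is therefore $O(\delta)$, and the cross terms are $O(\delta^3)$.
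\end{itemize}
The two occurrences of $\Tr(J'\sigma_RJ'^\dagger)$ cancel. Collisions thus contribute at least $-C\gamma_2\delta^3$.

Single-photon loss contributes $N\gamma_1$ at $\sigma=P_L$ and $R=\Theta-P_L$, and hence $\gamma_1(N+O(\delta))$ in general. Altogether,
\begin{equation}
\dot\Lambda\ge\tfrac12N\gamma_1-C\Omega\delta^3 .
\end{equation}
Since $0\le\Lambda\le1$ for all times, the right side cannot be positive. Thus $\delta^3\ge N\gamma_1/(2C\Omega)$, which is Eq.~(\ref{lower}).

\end{document}
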